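\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\st}{{}^{*}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title{Algebraic differential equations for partial sums of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all formal power series $f(x)=\sum_{k=0}^{\infty}c_kx^k$ whose
partial sums satisfy a common differential equation
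$$F\bigl(x,y(x),y'(x),\ldots,y^{(r)}(x)\bigr)=0,$$
where $F$ is a nonzero polynomial. Such an equation exists if and only if $f$
satisfies a {\em linear} differential equation with polynomial coefficients.
Nothing is assumed about the complex numbers $c_k$ or about the order and the
degree of $F$. A linear equation for $f$ is forced even if the common equation
only holds along indices $n_1<n_2<\cdots$ with $n_{i+1}/n_i\to 1$, or if the
partial sums are replaced by Pad\'e approximants of type $[n/m]$ with $m=o(n)$.
\end{abstract}

\begin{tabular}{ll}
Keywords : & Algebraic differential equations, Coherent families,\\
& D-finite series, Pad\'e approximants.\\[3mm]
\multicolumn{2}{l}{2020 Mathematics Subject Classification :
Primary 12H05 ; Secondary 34M15, 41A21.}
\end{tabular}

\section{Introduction}

In \cite{BR} M.~Boshernitzan and L.A.~Rubel studied families of functions whose
members all satisfy one algebraic differential equation
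\begin{equation}\label{ADE}
F\bigl(x,y(x),y'(x),\ldots,y^{(r)}(x)\bigr)=0,
\end{equation}
where $F$ is a nonzero polynomial with complex coefficients. Such a family is
called {\em coherent}, or uniformly differentially algebraic. The Jacobi
polynomials are an example. Their degree enters the classical second order
equation only through the eigenvalue, which can be eliminated by
differentiating once more. Every single polynomial satisfies many equations
(\ref{ADE}), so the whole restriction is that $F$ may not depend on the member
of the family.

The question which natural sequences are coherent belongs to the circle of
problems in \cite{Rubel1} and \cite{Rubel2}. For iterates of entire functions
the answer is known. In \cite{BR} it was shown that the iterates of a
polynomial of degree at least two are coherent only if it is conjugate to a
power or, up to sign, to a Chebyshev polynomial. In \cite{Berg} W.~Bergweiler
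solved a problem of Rubel by proving that the iterates of a transcendental
entire function are never coherent.

In this paper we settle the question for the partial sums
\begin{equation}\label{sums}
s_n(x)=\sum_{k=0}^{n-1}c_kx^k\quad\textrm{of a formal power series}\quad
f(x)=\sum_{k=0}^{\infty}c_kx^k.
\end{equation}
Following R.P.~Stanley \cite{Stanley}, we call $f$ {\em D-finite} if it
satisfies a nontrivial linear differential equation with polynomial
coefficients. An elementary computation shows that a D-finite series has
coherent partial sums. We prove that no other series does. As far as we know,
this converse has not been obtained before.

If the partial sums satisfy (\ref{ADE}), then so does their limit $f$. Hence
very lacunary series are excluded by gap theorems such as the one proved by
L.~Lipshitz and L.A.~Rubel in \cite{LR}. This says nothing about series like
$\tan x$ or $\sum x^{k^2}$, which do satisfy algebraic differential equations.
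In \cite{HS} C.~Hardouin and M.F.~Singer showed that a differentially algebraic
indefinite sum, with summand in a suitable difference field, gives rise to a
linear telescoping relation. However, an arbitrary sequence $\{c_k\}$ does not
lie in a difference field. It may obey one recurrence relation on a long
interval, then another one, and so on. Most of our work goes into excluding
this behaviour.

\section{The main results}

We write $v(y)$ for the order of a formal Laurent series $y$ at $x=0$, with
$v(0)=\infty$. Throughout, $\cN$ denotes an infinite set of positive integers
such that
\begin{equation}\label{dense}
\cN=\{n_1<n_2<n_3<\cdots\},\quad\lim_{i\to\infty}\frac{n_{i+1}}{n_i}=1.
\end{equation}

\begin{theorem}\label{main}
For a formal power series $f$ with complex coefficients the following
statements are equivalent.
\begin{itemize}
\item[(a)] The family of all partial sums of $f$ is coherent.
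\item[(b)] The family $\{s_n\}_{n\in\cN}$ is coherent for some set $\cN$ which
satisfies (\ref{dense}).
\item[(c)] The series $f$ is D-finite.
\end{itemize}
\end{theorem}

Clearly (a) implies (b). That (b) implies (c) is the case $R_n=s_n$ of the
following theorem.

\begin{theorem}\label{general}
Let $f\in\C[[x]]$ and let $\cN$ satisfy (\ref{dense}). For $n\in\cN$ let
$R_n=P_n/Q_n$, where $P_n$ and $Q_n\ne 0$ are polynomials with
\begin{equation}\label{approx}
\deg P_n\le n+o(n),\quad\deg Q_n=o(n),\quad v(f-R_n)\ge n-o(n)
\quad\textrm{as }n\to\infty.
\end{equation}
If the family $\{R_n\}_{n\in\cN}$ is coherent, then $f$ is D-finite.
\end{theorem}

From now on we use the derivation $\theta=x\,d/dx$, which does not affect any
of these notions. To pass from (c) to (a), suppose that $Lf=0$, where $L$ is a
nonzero operator of order $r$ in $\theta$ whose coefficients are polynomials of
degree at most $q$. We will see that every partial sum then satisfies the
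equation
\begin{equation}\label{hankel}
\det\bigl(\theta^{i+k}Ly\bigr)_{i,k=0}^{q}=0,
\end{equation}
which has order $r+2q$ and degree $q+1$.

Theorem \ref{general} is proved in sections 3 to 7. The aim is to show that a
block of $\ell$ consecutive terms of $f$ satisfies a linear differential
equation whose coefficients have degree $o(\ell)$. The equation (\ref{ADE})
only yields a weaker statement, in which a quotient of solutions of such linear
equations appears (section 6). Two estimates from section 4 allow us to remove
the quotient (section 5), and an induction completes the argument (section 7).
The equation (\ref{hankel}) is derived in section 8.

\section{The internal rational functions}

We will have to compare degrees of very different orders of magnitude, and an
ultrapower keeps this manageable. The few facts that we need can be found in
\cite{Goldblatt}.

Fix a non-principal ultrafilter on $\N$ and let $\st X$ denote the ultrapower
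of a set $X$. An {\em internal} polynomial is the class of a sequence of
polynomials, and likewise for other objects. Elementary statements about
ordinary objects carry over to internal ones by \L o\'s's theorem. The elements
of $\N$ are called finite and the other elements of $\st\N$ infinite. We put
$$C=\st\C,\quad\KK=\st\bigl(\C(x)\bigr),\quad\LL=\st\bigl(\C((x))\bigr).$$
Then $\KK\subset\LL$ are differential fields, their field of constants $C$ is
algebraically closed, and $v$ is a valuation on $\LL$ with values in $\st\Z$.
We have $v(\theta y)\ge v(y)$, and $v(c)=0$ for all nonzero $c\in C$.

Exponents of $x$ may be infinite. However, the order of a differential operator
and the order and the degree of a differential polynomial are always finite.
For a differential field $k$ we denote by $k\{Y\}$ the ring of differential
polynomials, and by $k\{y\}$ the ring of their values at $y$. We call $y$
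differentially algebraic over $k$ if it is a zero of a nonzero element of
$k\{Y\}$. This means that $y,\theta y,\theta^2y,\ldots$ generate a field of
finite transcendence degree over $k$, so these elements form a differential
field. By $C(x)$ we mean the subfield of $\KK$ generated by $C$ and $x$.

\begin{lemma}\label{coherent}
A family $\{y_n\}_{n\in X}$ in $\C((x))$ is coherent if and only if $y_n$ is
differentially algebraic over $C(x)$ for every $n\in\st X$.
\end{lemma}

\begin{proof}
An equation which holds for all $n\in X$ holds for all $n\in\st X$. Conversely,
let $M_1,M_2,\ldots$ be a list of all monomials in $x,Y,\theta Y,\ldots$. The
Wronskian of $M_1,\ldots,M_k$ is a nonzero differential polynomial. If the
family is not coherent, this Wronskian is nonzero at some $y_{n_k}$, so
$M_1(y_{n_k}),\ldots,M_k(y_{n_k})$ are linearly independent over $\C$. Let $n$
be the class of the sequence $(n_k)$. Then all $M_i(y_n)$ are linearly
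independent over $C$, so $y_n$ is not differentially algebraic over $C(x)$.
\end{proof}

Let $\ell$ be infinite. For $t\in\st\Z\cup\{\infty\}$ we write
$$t=o(\ell)\ \textrm{ if }\ |t|\le\ell/k\ \textrm{ for every finite }k\ge1,
\qquad t\gtrsim\ell\ \textrm{ if }\ t\ge\ell/k\ \textrm{ for some finite }k\ge1.$$
The height $\hgt(a)$ of $a\in\KK$ is the larger of the degrees of its numerator
and denominator in lowest terms. The set
$$K_\ell=\{a\in\KK:\hgt(a)=o(\ell)\}$$
is a differential field containing $C(x)$, and $v(a)=o(\ell)$ for every nonzero
$a\in K_\ell$. For an internal polynomial $p$ we have
\begin{equation}\label{closed}
p\textrm{ is algebraic over }K_\ell\quad\Longrightarrow\quad p\in K_\ell,
\end{equation}
because for $\deg p\gtrsim\ell$ the highest power of $p$ in an algebraic
relation cannot cancel.

We always clear the denominators of an operator $L\in K_\ell[\theta]$, so that
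its coefficients are polynomials of degree at most $q=o(\ell)$. We call $q$ the
{\em width} of $L$. By an interval we mean a set
$I=[a,b)=\{k\in\st\Z:a\le k<b\}$, of length $|I|=b-a$. For $y\in\LL$ we denote
by $y_I$ the sum of the terms of $y$ with exponents in $I$, and by $y_{<t}$ the
sum of those with exponents less than $t$.

Finally we define
$$\cD_\ell=\{y\in\KK:Ly=0\textrm{ for some nonzero }L\in K_\ell[\theta]\}.$$
Thus $y\in\cD_\ell$ if and only if the derivatives of $y$ span a
finite-dimensional space over $K_\ell$. Hence $\cD_\ell$ is a $K_\ell$-algebra
which is closed under $\theta$. We denote its field of fractions by $\cQ_\ell$.
If $y\in\KK$ and $Ly\in\cD_\ell$ for a nonzero $L\in K_\ell[\theta]$, then
$y\in\cD_\ell$. Since $(\theta-m)x^m=0$, the ring $\cD_\ell$ contains $x^m$ for
all $m\in\st\Z$. Therefore it contains $y_I$ whenever $|I|=o(\ell)$.

\begin{lemma}\label{trunc}
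Let $y$ be an internal Laurent polynomial.
\begin{itemize}
\item[(i)] If $L\in K_\ell[\theta]$ is nonzero and $(Ly)_{<t}\in\cD_\ell$, then
$y_{<t}\in\cD_\ell$.
\item[(ii)] If $y\in\cD_\ell$, then $y_I\in\cD_\ell$ for every interval $I$.
\end{itemize}
\end{lemma}

\begin{proof}
If $L$ has width $q$, all exponents of $L(y_{<t})-(Ly)_{<t}$ lie in $[t,t+q)$.
So this difference belongs to $\cD_\ell$, which gives (i). For (ii) we apply
(i) with $Ly=0$ and use $y_{[a,b)}=y_{<b}-y_{<a}$.
\end{proof}

\section{Some multiplicity and approximation estimates}

Our first estimate is a qualitative relative of the bounds for orders of
vanishing found by E.R.~Kolchin in \cite{Kolchin} and by Yu.V.~Nesterenko in
\cite{Nest}. We need it for internal series, so we give a direct proof. It
rests on the classical device of linearizing the equation.

For a nonzero operator $A=\sum_ia_i\theta^i$ over $\LL$ we put
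$v(A)=\min_iv(a_i)$. Its indicial polynomial $\chi_A\in C[s]$ is defined by the
condition that $A-x^{v(A)}\chi_A(\theta)$ has larger valuation than $A$. From
$\theta x^m=x^m(\theta+m)$ we obtain
\begin{equation}\label{product}
v(AB)=v(A)+v(B),\quad\chi_{AB}(s)=\chi_A\bigl(s+v(B)\bigr)\chi_B(s),
\end{equation}
and for nonzero $u\in\LL$
\begin{equation}\label{root}
v(Au)=v(A)+v(u)\quad\textrm{if}\quad\chi_A\bigl(v(u)\bigr)\ne0.
\end{equation}
The linearization of a differential polynomial $F$ at $y$ is the operator
$$F_y=\sum_i\frac{\partial F}{\partial(\theta^iY)}(y)\,\theta^i.$$

Let $n$ be infinite and let $y\in\LL$ with $v(y)\ge0$. For $P\in K_n\{Y\}$ we
have either $v(P(y))=o(n)$ or $v(P(y))\gtrsim n$. It follows that
$$\fp_n=\{P\in K_n\{Y\}:v(P(y))\gtrsim n\}$$
is a prime differential ideal. Suppose that $\fp_n\ne0$, and let $G$ be a
nonzero element of lowest rank, that is, of lowest order and then of lowest
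degree in the highest derivative. The partial derivative of $G$ with respect to
this highest derivative does not belong to $\fp_n$, so
\begin{equation}\label{sep}
v(G_y)=o(n).
\end{equation}
By Ritt's reduction (see \cite{Ritt}, chapters I and II), every $P\in\fp_n$
satisfies an identity
\begin{equation}\label{ritt}
SP=\sum_iA_i\,\theta^iG\quad\textrm{with}\quad S,A_i\in K_n\{Y\},\quad
S\notin\fp_n.
\end{equation}

\begin{lemma}\label{mult}
Let $n$ be infinite, $v(y)\ge0$ and $\mu\gtrsim n$, where $\mu=\infty$ is
allowed. Suppose that $F\in K_n\{Y\}$ satisfies $v(F(y))\ge\mu$ and
$v(F_y)=o(n)$, and that $\chi_{F_y}$ has no zero $s\in\st\Z$ with $s\gtrsim n$
and $s<\mu$. Then for all $z\in K_n\{y\}$
$$v(z)\gtrsim n\quad\Longrightarrow\quad v(z)\ge\mu-o(n).$$
\end{lemma}

\begin{proof}
The ideal $\fp_n$ contains $F\ne0$. Choose $G$ as above and put $\nu=v(G(y))$.
By (\ref{ritt}) we have $v(P(y))\ge\nu-o(n)$ for all $P\in\fp_n$. So it
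suffices to prove that $\nu\ge\mu-o(n)$, and we may assume that $G(y)\ne0$.

We take $P=F$ in (\ref{ritt}) and put $A=\sum_iA_i(y)\theta^i$. Evaluation and
linearization at $y$ give
\begin{eqnarray}
S(y)F(y)&=&A\bigl(G(y)\bigr),\label{eval}\\
S(y)F_y&=&AG_y+\sum_i(\theta^iG)(y)\,(A_i)_y-F(y)S_y.\label{lin}
\end{eqnarray}
The left-hand side of (\ref{lin}) has valuation $o(n)$, while all terms on the
right except $AG_y$ have valuation $\gtrsim n$. Hence $v(AG_y)=o(n)$, and the
indicial polynomials of $AG_y$ and $F_y$ differ by a nonzero constant factor.
By (\ref{product}) and (\ref{sep}) we conclude that $v(A)=o(n)$ and that
$\chi_A(s+v(G_y))$ divides $\chi_{F_y}(s)$.

If $\chi_A(\nu)\ne0$, then (\ref{root}) and (\ref{eval}) give
$\mu\le v(F(y))=\nu+o(n)$. If $\chi_A(\nu)=0$, then $s=\nu-v(G_y)\gtrsim n$ is
a zero of $\chi_{F_y}$, so $s\ge\mu$. In both cases $\nu\ge\mu-o(n)$.
\end{proof}

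We will use two special cases.

\begin{lemma}\label{cases}
\begin{itemize}
\item[(i)] Let $f\in\C[[x]]$ be differentially algebraic over $\C(x)$ and let
$n$ be infinite. If $z\in K_n\{f\}$ and $v(z)\gtrsim n$, then $z=0$.
\item[(ii)] Let $y\in\LL$ be differentially algebraic over $K_\ell$ with
$v(y)\ge0$. Then there is a positive $h=o(\ell)$ with the following property.
If $h=o(n)$, $n=o(\ell)$, $z\in K_n\{y\}$ and $v(z)\gtrsim n$, then
$v(z)\gtrsim\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) let $F\in\C(x)\{Y\}$ be nonzero and of lowest rank with $F(f)=0$. Then
$F_f$ is a nonzero operator over $\C((x))$, so its valuation and the integer
zeros of its indicial polynomial are finite. Lemma \ref{mult} applies with
$\mu=\infty$.

For (ii) let $F$ be a nonzero element of lowest rank in $\fp_\ell$. Then
$v(F_y)=o(\ell)$ by (\ref{sep}). Choose a positive $h=o(\ell)$ which bounds
$|v(F_y)|$, the heights of the coefficients of $F$, and those zeros of
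$\chi_{F_y}$ in $\st\N$ which are $o(\ell)$. This is possible since only
finitely many numbers are involved. Let $\mu$ be the minimum of $v(F(y))$ and
the remaining zeros of $\chi_{F_y}$ in $\st\N$. Then $\mu\gtrsim\ell$ and lemma
\ref{mult} applies.
\end{proof}

The second estimate is of Roth type. Its proof adapts the Wronskian method of
D.V.~and G.V.~Chudnovsky \cite{Chud}, C.F.~Osgood \cite{Osgood} and
N.~Steinmetz \cite{Stein}. Recall that a Picard--Vessiot extension of a
differential field $k$ with constants $C$ is a differential field which has the
same constants and is generated over $k$ by a fundamental system of solutions
of a linear equation over $k$. Such an extension exists for every linear
equation, and $k$ is the fixed field of its group of differential
automorphisms over $k$ (see \cite{PS}, chapter 1).

\begin{lemma}\label{roth}
Let $n$ be infinite, let $\Omega\supset\KK$ be a differential field with
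constants $C$ and let $\cP\subset\Omega$ be a Picard--Vessiot extension of
$K_n$. Suppose that $y$ and $p$ are internal polynomials with
$$y\in\cP,\quad\deg p\le a+o(n),\quad v(y-p)\ge b,$$
where $0\le a\le2n$ and $b-a\gtrsim n$. Then $p\in\cP$.
\end{lemma}

\begin{proof}
We write $y=\Gamma/\Delta$, where $\Gamma$ and $\Delta\ne0$ are polynomials
over $K_n$ in the fundamental solutions and their derivatives. The Galois group
of $\cP/K_n$ acts $C$-linearly on these solutions. Hence the conjugates of $1$,
$\Gamma$ and $\Delta$ span a finite-dimensional space $U$ over $C$. Let $U_k$
be the $C$-span of the products of $k$ elements of $U$. The dimension of $U_k$
grows at most polynomially in $k$, so
$\liminf_{k\to\infty}\dim U_k/\dim U_{k-1}=1$. Therefore we can fix a finite
$k$ such that $N=\dim U_k$ and $N'=\dim U_{k-1}$ satisfy
\begin{equation}\label{choice}
N'b-Na=N'(b-a)-(N-N')a\gtrsim n.
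\end{equation}

For a basis $u_1,\ldots,u_N$ of $U_k$ we define
$$W(Y)=\frac{\Wr(u_1,\ldots,u_N,Yu_1,\ldots,Yu_N)}{\Wr(u_1,\ldots,u_N)^2},$$
where $\Wr$ denotes the Wronskian with respect to $\theta$. This is a
homogeneous differential polynomial of degree $N$ which does not depend on the
choice of the basis. Since $U_k$ is stable under the Galois group, it follows
that $W\in K_n\{Y\}$.

We choose the basis so that $u_1,\ldots,u_{N'}$ span $\Delta U_{k-1}$. For
$i\le N'$ we then have $yu_i\in\Gamma U_{k-1}\subset U_k$, so column operations
replace $Yu_i$ by $(Y-y)u_i$ in the numerator. Hence $W(y+Z)$ has no terms of
degree less than $N'$ in $Z$ and its derivatives. Its coefficients belong to
$K_n\{y\}$, and by setting $Z=p-y$ we find that
$$v\bigl(W(p)\bigr)\ge N'b-o(n).$$
On the other hand, the product of $W(p)$ and a common denominator of the
coefficients of $W$ is a polynomial of degree at most $Na+o(n)$. In view of
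(\ref{choice}) this forces $W(p)=0$. So $u_1,\ldots,u_N,pu_1,\ldots,pu_N$ are
linearly dependent over $C$, and $p$ is a quotient of two elements of $U_k$.
\end{proof}

\section{The removal of the quotient}

The next lemma leads from the field $\cQ_\ell$ back to the ring $\cD_\ell$.

\begin{lemma}\label{division}
Let $\ell$ be infinite and $1\le h_0=o(\ell)$. Let $B$ be an internal Laurent
polynomial whose exponents lie in an interval $I$ with $|I|\le\ell$. Assume the
following.
\begin{itemize}
\item[(A)] There is a nonzero $L\in K_\ell[\theta]$ such that
$L(B_J)\in\cQ_\ell$ for all intervals $J\subset I$.
\item[(B)] If $h_0=o(n)$, then every interval $J\subset I$ of length $n$
contains an interval $J'$ with $|J'|\gtrsim n$ and $B_{J'}\in\cD_n$.
\end{itemize}
Then $B\in\cD_\ell$.
\end{lemma}

\begin{proof}
We will show that for every $m\in I$
\begin{equation}\label{local}
B_{[m,m+t)}\in\cD_\ell\quad\textrm{for some }t\gtrsim\ell.
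\end{equation}
This is sufficient. Indeed, the substitution $x\mapsto1/x$ preserves heights
and changes $\theta$ into $-\theta$, so it preserves the hypotheses. Hence the
analogue of (\ref{local}) also holds to the left of $m$. For each real
$\xi\in[0,1]$ we apply both statements at a point of $I$ nearest to
$\min I+\xi|I|$. By the compactness of $[0,1]$, finitely many of the resulting
intervals cover $I$, and lemma \ref{trunc}(ii) gives $B\in\cD_\ell$.

To prove (\ref{local}) we discard the terms of $B$ with exponents less than
$m$, divide by $x^m$ and replace $L$ by $x^{-m}Lx^m$. So we may assume that
$m=\min I=0$. We may also assume that $|I|\gtrsim\ell$, since otherwise
$B\in K_\ell$.

By (A) the polynomial $y=LB$ equals $\gamma/\delta$ with
$\gamma,\delta\in\cD_\ell$. In particular it is differentially algebraic over
$K_\ell$. Let $\Lambda\in K_\ell[\theta]$ be a nonzero operator which
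annihilates $\gamma$ and $\delta$. Let $\Omega$ be a Picard--Vessiot extension
of $\KK$ for $\Lambda$, and let $V\subset\Omega$ be the space of solutions of
$\Lambda$. We choose $h=o(\ell)$ as in lemma \ref{cases}(ii), and so large that
it also bounds $h_0$ and the widths of $L$ and $\Lambda$.

Call $n$ {\em admissible} if $h=o(n)$ and $n=o(\ell)$. For instance
$\lfloor\sqrt{h\ell}\rfloor$ is admissible. For admissible $n$, the
differential field $\cP_n$ generated by $V$ over $K_n$ is a Picard--Vessiot
extension of $K_n$ which contains $y$. We fix an admissible $n$ for which the
transcendence degree of $\cP_n$ over $K_n$ is minimal.

By (B) there is an interval $[a,b)\subset[n,2n)$ with $b-a\gtrsim n$ and
$B_{[a,b)}\in\cD_n$. Then also $L(B_{[a,b)})\in\cD_n$, so $ML(B_{[a,b)})=0$ for
some nonzero $M\in K_n[\theta]$. Hence the polynomial $p=ML(B_{<a})$ satisfies
$$\deg p\le a+o(n)\quad\textrm{and}\quad v(My-p)\ge b.$$
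Lemma \ref{roth}, applied to $My$, shows that $p\in\cP_n$.

The number $n'=\lfloor\sqrt{n\ell}\rfloor$ is admissible too, and
$K_n(p)\subset K_{n'}$. Therefore
$$\operatorname{trdeg}(\cP_{n'}/K_{n'})\le
\operatorname{trdeg}\bigl(\cP_n/K_n(p)\bigr).$$
By the minimal choice of $n$ it follows that $p$ is algebraic over $K_n$, and
(\ref{closed}) gives $p\in K_n$.

So $My-p$ belongs to $K_n\{y\}$ and has valuation $\gtrsim n$. By lemma
\ref{cases}(ii) its valuation is at least $t$ for some $t\in\st\N$ with
$t\gtrsim\ell$. This means that $(MLB)_{<t}=p\in\cD_\ell$. Now lemma
\ref{trunc}(i) yields $B_{<t}\in\cD_\ell$, which is (\ref{local}).
\end{proof}

\section{The translates of the differential equation}

In this section and the next one we assume the hypotheses of theorem
\ref{general}. Rational functions are D-finite, so we suppose that $f$ is not
rational. Since $v(f-R_m)\to\infty$, the series $f$ satisfies the common
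equation of the $R_m$. By lemma \ref{coherent} the family
$$\frac{\theta(f-R_m)}{f-R_m},\quad m\in\cN,$$
is coherent. We substitute $\theta Y/Y$ into its equation and multiply by a
power of $Y$. With the notation $jy=(y,\theta y,\ldots,\theta^ry)$, this gives
a nonzero polynomial $F\in\C[x][\mathbf Y]$, {\em homogeneous} in
$\mathbf Y=(Y_0,\ldots,Y_r)$, such that
\begin{equation}\label{tails}
F(jf-jR_m)=0,\quad m\in\cN.
\end{equation}

By (\ref{approx}), all exponents of the polynomial $P_m-Q_ms_m$ are of the form
$m+o(m)$. Hence
\begin{equation}\label{eps}
R_m=s_m+x^m\varepsilon_m\quad\textrm{with}\quad\hgt(\varepsilon_m)=o(m)
\quad\textrm{as }m\to\infty.
\end{equation}
We fix an infinite $\omega$. By (\ref{dense}) and (\ref{eps}) there is a
positive $h_0=o(\omega)$ such that every interval of length $h_0$ in
$[0,\omega)$ meets $\st\cN$, and such that $\hgt(\varepsilon_m)\le h_0$ for all
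$m\in\st\cN$ with $m<\omega$. We call $\ell$ a {\em scale} if $h_0=o(\ell)$.
All intervals below are contained in $[0,\omega)$.

For an interval $I$ we define
$$E(I)=\textrm{the $\KK$-span of the polynomials }F(\mathbf Y-jR_m),
\quad m\in I\cap\st\cN.$$
These polynomials have the same degree in $\mathbf Y$ as $F$, so $E(I)$ has
finite dimension and depends internally on $I$. By (\ref{tails}) its elements
vanish at $\mathbf Y=jf$. In particular $E(I)$ contains no nonzero polynomial
of degree zero in $\mathbf Y$.

Linear equations now arise from the translations which leave $E(I)$ invariant.
This is the mechanism behind the theorems of Ostrowski--Kolchin type on
integrals and sums; compare \cite{HS}.

\begin{lemma}\label{anchor}
Let $\ell$ be a scale, let $I$ be an interval with $|I|=o(\ell)$ and
$E(I)\ne0$, and let $a\in I$. Then there is a nonzero $L\in K_\ell[\theta]$
such that the following holds for every interval $J$ with $E(J)=E(I)$ and every
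$b\in J$.
\begin{itemize}
\item[(i)] If $f_J\in\cD_\ell$, then $L(s_b-s_a)\in\cQ_\ell$.
\item[(ii)] If $|J|=o(\ell)$ and $b>a$, then $s_b-s_a\in\cD_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
We extend the scalars to an algebraic closure $\overline\KK$ of $\KK$ and put
$$\cE_b=\{G(x^a\mathbf Y+js_b):G\in E(I)\}.$$
Since $E(I)=E(J)$ and $F$ is homogeneous, $\cE_b$ is spanned by
\begin{equation}\label{span}
F\bigl(\mathbf Y-x^{-a}j(s_m-s_b+x^m\varepsilon_m)\bigr),\quad
m\in J\cap\st\cN.
\end{equation}
In case (i) the coefficients of these polynomials lie in the field
$k=\cQ_\ell$, by lemma \ref{trunc}(ii). In case (ii) they lie in the field
$k=K_\ell(x^{b-a})$. Taking $J=I$ and $b=a$, we see that $\cE_a$ is spanned by
polynomials over $K_\ell$.

Let $T$ be the set of $w\in\overline\KK^{\,r+1}$ for which the translation
$\mathbf Y\mapsto\mathbf Y+w$ preserves $\cE_a$. On polynomials of bounded
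degree this translation is the exponential of the nilpotent operator
$\partial_w=\sum_iw_i\,\partial/\partial Y_i$, and each of the two is a
polynomial in the other. So $w\in T$ if and only if
$\partial_w\cE_a\subset\cE_a$. Hence $T$ is a linear subspace defined by
equations over $K_\ell$. It is a proper subspace, since a nonzero space which
is closed under all partial derivatives contains a nonzero polynomial of degree
zero. We choose a nonzero linear form $\lambda(w)=\sum_i\lambda_iw_i$ which
vanishes on $T$ and whose coefficients are polynomials in $K_\ell$, and we put
$$L=\sum_{i=0}^r\lambda_i\theta^i.$$
This operator does not depend on $J$ or $b$.

The space $\cE_b$ is the translate of $\cE_a$ by $u=x^{-a}j(s_b-s_a)$. A field
automorphism $\sigma$ of $\overline\KK$ over $k$ preserves both spaces. So the
translation by $\sigma(u)$ also maps $\cE_a$ onto $\cE_b$. It follows that
$\sigma(u)-u\in T$, and therefore $\sigma$ fixes $\lambda(u)$. In
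characteristic zero this implies that
\begin{equation}\label{key}
z:=x^{-a}L(s_b-s_a)=\lambda(u)\in k,
\end{equation}
which proves (i).

In case (ii) we may assume that $b-a\gtrsim\ell$. By (\ref{key}) we have
$$z\sum_i\beta_ix^{i(b-a)}=\sum_i\alpha_ix^{i(b-a)},$$
where the sums are finite, the $\alpha_i$ and $\beta_i$ are polynomials of
degree $o(\ell)$, and $\alpha_0$ and $\beta_0$ are not both zero. As $z$ is a
polynomial, we obtain $v(\beta_0z-\alpha_0)\ge b-a$. If $\beta_0$ were zero,
this would force $\alpha_0=0$. Hence $\beta_0L$ is a nonzero operator, and
$$\bigl(\beta_0L(s_b-s_a)\bigr)_{<b}=x^a\alpha_0\in\cD_\ell.$$
Lemma \ref{trunc}(i) now gives $s_b-s_a\in\cD_\ell$.
\end{proof}

\section{The existence of the linear differential equation}

We will prove that
\begin{equation}\label{blocks}
f_I\in\cD_\ell\quad\textrm{for every scale $\ell$ and every interval
$I\subset[0,\omega)$ with }|I|\le\ell.
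\end{equation}
We use induction on the finite number $d=\dim E(I)$, for all scales at the same
time. If $d=0$, then $I$ does not meet $\st\cN$. So $|I|<h_0=o(\ell)$ and
(\ref{blocks}) holds.

Now let $d\ge1$. We cut off from $I$ the shortest initial interval $J$ with
$E(J)=E(I)$, repeat this with the rest as long as possible, and add what
remains to the last piece. The result is an internal partition
$$I=J_1\cup J_2\cup\cdots\cup J_\tau,\quad\tau\in\st\N,\quad E(J_i)=E(I).$$
By construction, each $J_i$ is the union of one point and at most two intervals
whose spaces have dimension less than $d$. Hence the induction hypothesis gives
\begin{equation}\label{pieces}
f_{J'}\in\cD_n\quad\textrm{for every scale $n$ and every interval
$J'\subset J_i$ with }|J'|\le n.
\end{equation}
In particular $f_{J_i}\in\cD_\ell$ for all $i$, which proves (\ref{blocks}) if
$\tau$ is finite. So suppose that $\tau$ is infinite. We check the hypotheses
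of lemma \ref{division} for $B=f_I$.

The shortest piece has length at most $\ell/\tau=o(\ell)$. We choose a point
$a$ in it and apply lemma \ref{anchor}(i), with each $J_i$ in the role of $J$.
This gives one nonzero operator $L\in K_\ell[\theta]$ with
$L(s_b-s_a)\in\cQ_\ell$ for all $b\in I$. The same holds for $b=\max I+1$,
since monomials belong to $\cD_\ell$. Taking differences we obtain (A).

To prove (B), let $n$ be a scale and let $J\subset I$ have length $n$. If the
longest of the intervals $J\cap J_i$ has length $\gtrsim n$, then by
(\ref{pieces}) we may take it for $J'$. Otherwise all these intervals have
length $o(n)$. Among the pieces which meet $J$, the second one and the last but
one are then contained in $J$ and have length $o(n)$. For points $a'$ and $b'$
in these two pieces we have $b'-a'=n-o(n)$. Lemma \ref{anchor}(ii), applied
with the scale $n$, shows that $f_{[a',b')}\in\cD_n$. This proves (B), and
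lemma \ref{division} completes the induction.

Finally we take $I=[0,\omega)$ and $\ell=\omega$ in (\ref{blocks}). We obtain a
nonzero $L\in K_\omega[\theta]$ with $Ls_\omega=0$. Then
$$Lf\in K_\omega\{f\}\quad\textrm{and}\quad
v(Lf)=v\bigl(L(f-s_\omega)\bigr)\ge\omega.$$
Since $f$ is differentially algebraic, lemma \ref{cases}(i) gives $Lf=0$. The
operator $L$ is represented by a sequence of ordinary operators with polynomial
coefficients. By \L o\'s's theorem, almost all of them are nonzero and
annihilate $f$. So $f$ is D-finite, and theorem \ref{general} is proved.

\section{The differential equation for the partial sums}

It remains to derive (\ref{hankel}). Let $Lf=0$, where $L\in\C[x][\theta]$ is
nonzero, has order $r$ and has coefficients of degree at most $q$. The
polynomial
$$u=Ls_n=-L(f-s_n)$$
has degree less than $n+q$ and satisfies $v(u)\ge n$. Therefore
$$(\theta-n)(\theta-n-1)\cdots(\theta-n-q+1)\,u=0.$$
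This equation has constant coefficients, so it holds for every $\theta^iu$ as
well. Consequently the columns of the matrix $(\theta^{i+k}u)_{i,k=0}^q$ are
linearly dependent, and $s_n$ satisfies (\ref{hankel}).

For a differential indeterminate $Y$, the linear forms
$LY,\theta LY,\ldots,\theta^{2q}LY$ have different orders, so they are
algebraically independent over $\C(x)$. Hence the left-hand side of
(\ref{hankel}) is a nonzero differential polynomial of order $r+2q$ and degree
$q+1$. This completes the proof of theorem \ref{main}.

\section{Some remarks}

The series
$$\tan x,\quad\frac{x}{e^x-1}\quad\textrm{and}\quad\sum_{k=0}^{\infty}x^{k^2}$$
satisfy algebraic differential equations. They are not D-finite, because they
have infinitely many singularities. So their partial sums are not coherent.
Statement (b) of theorem \ref{main} gives more. If $f$ is not D-finite, then
for every equation (\ref{ADE}) there is an $\epsilon>0$ such that, for
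infinitely many $n$, no $s_m$ with $n\le m\le(1+\epsilon)n$ is a solution.

The Pad\'e approximant of type $[n/m]$ is $P/Q$, where $\deg P\le n$,
$\deg Q\le m$, $Q\ne0$ and $v(Qf-P)\ge n+m+1$. Since $v(f-P/Q)\ge n+1$, theorem
\ref{general} applies whenever $m=o(n)$. For fixed $m$ we also have
$P/Q=s_n+x^n\varepsilon_n$ with $\hgt(\varepsilon_n)\le m$. By lemma
\ref{coherent} and theorem \ref{main}, any given row of the Pad\'e table is
therefore coherent if and only if $f$ is D-finite. The same holds for the
Ces\`aro means of a fixed integer order $k$, since they are obtained from the
partial sums by applying polynomials in $\theta$ of degree $k$.

The condition $\deg Q_n=o(n)$ in (\ref{approx}) cannot be replaced by
$\deg Q_n\le n/2$. The diagonal Pad\'e approximants of $e^x$ are
$y_k(x)/y_k(-x)$, where $y_k$ is a polynomial of degree $k$ which satisfies
$xy''-(2k+x)y'+ky=0$; see \cite{BGM}. By lemma \ref{coherent} the functions
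$$R_{2k}(x)=\frac{y_k(x)-y_k(-x)}{y_k(x)+y_k(-x)}$$
form a coherent family. They satisfy $v(f-R_{2k})>2k$ for $f(x)=\tanh(x/2)$,
which is not D-finite.

No new series are obtained if the coefficients of (\ref{ADE}) are taken from an
arbitrary differential field containing $\C(x)$, for instance a field of
meromorphic functions. Indeed, we can expand these coefficients in a basis over
$\C(x)$. A rational solution then satisfies each component of the equation
separately.

The degrees of the coefficients of the linear equation cannot be bounded in
terms of (\ref{ADE}). The partial sums $(1-x^{ik})/(1-x^k)$ of all the series
$1/(1-x^k)$ together form one coherent family, again by lemma \ref{coherent}.
But the leading coefficient of a linear equation for $1/(1-x^k)$ vanishes at
all $k$th roots of unity. Nor is it enough that the blocks $s_m-s_n$ with
$n\le m\le2n$ are coherent. For $\sum x^{2^k}$ each of these blocks is a
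monomial or zero, although this series is not D-finite.

Finally, our proof uses the condition (\ref{dense}) in the choice of $h_0$. We
do not know whether $f$ must be D-finite as soon as infinitely many of its
partial sums satisfy one equation (\ref{ADE}).

\end{document}
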